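\documentclass[reqno,12pt]{amsart}
\usepackage[left=1.2in,right=1.2in,top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Liouville theorem and isolated singularities]{Liouville theorem and isolated singularities for elliptic equations with a gradient source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\Delta v+v^p+M|\nabla v|^q=0$ with $M>0$ has no positive solution in $\R^n$ when $1<p,q\le\frac{n+2}{n-2}$, and that neither upper bound can be raised. For $p\le\frac{n+2}{n-2}$ and $1<q<2$ we also classify its strong isolated singularities, without symmetry or growth assumptions. The tools are a differential inequality for the modulus of continuity of $\log v$, which holds for general nonlinearities $f(v,\nabla v)$, moving spheres, and a new Bernstein function.
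\end{abstract}

\maketitle

\section{Introduction}

This paper studies the global and the local behavior of positive $C^2$ solutions of
\begin{equation}\label{eq}
\Delta v+v^p+M|\nabla v|^q=0,
\end{equation}
where $n\ge3$, $p,q>1$ and $M>0$. Throughout we write
\[
p_S=\frac{n+2}{n-2},\qquad a=\frac{n-2}{2}.
\]
A \emph{bubble} is a function $c(\lambda^2+|x-z|^2)^{-a}$ with $c,\lambda>0$ and $z\in\R^n$.

For $M=0$ both questions have classical answers. Gidas and Spruck \cite{GS} proved that there is no positive solution in $\R^n$ if $p<p_S$. For $\frac n{n-2}<p<p_S$ they also showed that $|x|^{2/(p-1)}v$ tends to an explicit constant at a nonremovable singularity at the origin. For $p=p_S$, Caffarelli, Gidas and Spruck \cite{CGS} proved that entire solutions are bubbles. They also proved that singular solutions are asymptotic to $|x|^{-a}X(\log|x|)$, where $X$ is a positive periodic, possibly constant, solution of Fowler's equation
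\begin{equation}\label{fowler}
X''-a^2X+X^{p_S}=0.
\end{equation}
The Liouville theorem was extended in \cite{Bi,LZ} to nonlinearities $f(v)$ with $s^{-p_S}f(s)$ nonincreasing. For recent work on singularities with the $m$-Laplacian, see \cite{XY,Y}.

Without the term $v^p$, one obtains after normalization the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
\Delta v+|\nabla v|^q=0.
\end{equation}
By Lions \cite{L} (see also \cite{BGV1}), its solutions in a domain $\Omega$ satisfy
\begin{equation}\label{lions}
|\nabla v(x)|\le C(n,q)\dist(x,\partial\Omega)^{-\frac1{q-1}}.
\end{equation}
The Liouville problem for the product equation $\Delta v+v^p|\nabla v|^q=0$ was studied in \cite{BGV2}. Lu \cite{Lu} solved it in a region that contains $p+q\le p_S$, and Wu, Yan and Zhu \cite{WYZ} reached the threshold given by radial solutions.

Equation \eqref{eq} is not variational and is not preserved by the Kelvin transform. It is scale invariant only if $q=\frac{2p}{p+1}$. For $M<0$ we refer to \cite{SZ,BV}. The case $M>0$ was investigated by Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV3,BGV4} and by Ma, Wu and Zhang \cite{MWZ}; see also \cite{LiZ}. The following results are the closest to ours.

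\begin{theorem}[Theorem A in \cite{BGV3}]\label{thA}
If $q>\frac{2p}{p+1}$, every solution of \eqref{eq} in a domain $\Omega$ satisfies $|\nabla v(x)|\le C(n,p,q,M)\big(1+\dist(x,\partial\Omega)^{-1/(q-1)}\big)$.
\end{theorem}

\begin{theorem}[Theorem D in \cite{BGV3}]\label{thD}
If $p<\frac{n+3}{n-1}$ and $q<\frac{n+2}{n}$, then \eqref{eq} has no positive solution in $\R^n$.
\end{theorem}

\begin{theorem}[Theorem 1.4 in \cite{MWZ}]\label{thMWZ}
If $p\le p_S$ and $q=\frac{2p}{p+1}$, then \eqref{eq} has no positive solution in $\R^n$.
\end{theorem}

These theorems reach the Sobolev exponent only along the curve $q=\frac{2p}{p+1}$. For $q\le p<p_S$, Theorem F of \cite{BGV3} excludes only radial solutions, and the description of singularities in \cite{BGV4} is also restricted to radial solutions. Our aim is to extend both the global and the local results of \cite{GS,CGS} to \eqref{eq}, with $p$ and $q$ independent. The first main result contains Theorems \ref{thD} and \ref{thMWZ}. It shows that $p_S$ is the critical exponent for the gradient term too.

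\begin{theorem}\label{main1}
Let $1<p\le p_S$ and $1<q\le p_S$. Then for every $M>0$, the only nonnegative solution of \eqref{eq} in $\R^n$ is $v\equiv0$. If $p=p_S$ and $q>p_S$, then positive solutions in $\R^n$ exist for every $M>0$.
\end{theorem}

The bound on $p$ cannot be raised either. Indeed, radial solutions exist for $p>p_S$, $q\ge\frac{2p}{p+1}$ and small $M$, by \cite[Theorem F]{BGV3}.

To state the second main result, let $1<q<2$ and put
\begin{equation}\label{beta}
\beta=\min\Big\{\frac2{p-1},\frac{2-q}{q-1}\Big\},\qquad
(N_0,M_0)=\begin{cases}(1,0)&\text{if } q<\frac{2p}{p+1},\\ (1,M)&\text{if } q=\frac{2p}{p+1},\\ (0,M)&\text{if } q>\frac{2p}{p+1}.\end{cases}
\end{equation}
We consider the range of strong singularities $\beta<n-2$, that is, $p>\frac n{n-2}$ or $q>\frac n{n-1}$.

\begin{theorem}\label{main2}
Let $M>0$, $1<q<2$ and $\beta<n-2$. Assume that $p\le p_S$ or $q>\frac{2p}{p+1}$. Let $v$ be a positive solution of \eqref{eq} in $B_2\setminus\{0\}$ which does not extend to a $C^2$ solution in $B_2$.
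\begin{itemize}
\item[(i)] If $p=p_S$ and $q<\frac{2p}{p+1}$, there is a positive periodic or constant solution $X_F$ of \eqref{fowler} such that
\[
v(x)=(1+o(1))\,|x|^{-a}X_F(\log|x|)\quad\text{as }x\to0.
\]
\item[(ii)] In all other cases $\lim_{x\to0}|x|^\beta v(x)=X_*$, where $X_*$ is the positive root of
\[
N_0X^{p-1}+M_0\beta^qX^{q-1}=\beta(n-2-\beta).
\]
\end{itemize}
\end{theorem}

In particular, at $p=p_S$ and $q=\frac{n+2}n$, an arbitrarily small $M>0$ leaves a single singular profile in place of the whole Fowler family. We do not treat the range $p>p_S$, $q\le\frac{2p}{p+1}$. For some parameters in that range, nonradial singular solutions are obtained by bifurcation in \cite{BGV3}.

The main results rest on two further theorems. The first is a Gidas--Spruck theorem for general equations with gradient dependence. It requires no sign, rotation invariance or scale invariance of the nonlinearity.

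\begin{theorem}\label{thF}
Let $f$ be locally Lipschitz on $[0,\infty)\times\R^n$, with $f(s,\xi)=o(s+|\xi|)$ as $(s,\xi)\to0$. Suppose that for all $s>0$ and $\xi\in\R^n$,
\begin{equation}\label{sub}
t\mapsto t^{-p_S}f(ts,t\xi)\quad\text{is nonincreasing on }(0,\infty).
\end{equation}
Then the equation
\begin{equation}\label{gen}
\Delta v+f(v,\nabla v)=0\quad\text{in }\R^n
\end{equation}
has a nonconstant positive solution with $v+|\nabla v|$ bounded if and only if it is solved by a bubble.
\end{theorem}

For example, there is no such solution of \eqref{eq} when $M<0$ and $1<p\le p_S\le q$. The second theorem needs no assumption on the sign or the growth of the solution.

\begin{theorem}\label{thHJ}
If $\frac n{n-1}<q<2$, every solution of \eqref{HJ} in $\R^n\setminus\{0\}$ is radial.
\end{theorem}

There are two main new ideas. The first is to compare $\log v$ at two points, as in the methods of Ishii--Lions \cite{IL} and Andrews--Clutterbuck \cite{AC}, but with the unequal weights dictated by an inversion. At an extremal pair the two gradients of $\log v$ coincide, so only the total homogeneity \eqref{sub} of $f$ matters. The second is the function \eqref{Phi}. It measures how far $\nabla v$ is from pointing to the origin, and it satisfies a strict maximum principle for \eqref{HJ}.

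We also use moving spheres, following \cite{LZhu,LZ} and, near a singularity, \cite{KMPS}. The gradient term is controlled there by the monotonicity which the procedure has already produced. This is how Berestycki and Nirenberg \cite{BN} treat gradient terms for moving planes.

The differential inequality is derived in Section \ref{s2}, and the estimates from moving spheres in Section \ref{s3}. Sections \ref{s4} and \ref{s5} prove Theorems \ref{thF} and \ref{main1}. Sections \ref{s6} and \ref{s7} prove Theorems \ref{thHJ} and \ref{main2}. Three auxiliary claims are verified in the appendix.

\section{Differential inequality}\label{s2}

Let $f$ be as in Theorem \ref{thF}, and let $v$ be a nonconstant positive solution of \eqref{gen} with $v+|\nabla v|$ bounded. Put
\[
G(s,\eta)=s^{-p_S}f(s,s\eta).
\]
This function is locally Lipschitz on $(0,\infty)\times\R^n$, and by \eqref{sub} it is nonincreasing in $s$. If $u$ is a positive solution of \eqref{gen}, then $w=\log u$ satisfies
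\begin{equation}\label{logeq}
\Delta w=-|\nabla w|^2-u^{\frac4{n-2}}G(u,\nabla w).
\end{equation}

Since $|\Delta v|\le C(v+|\nabla v|)$, the function $v$ solves a linear equation with bounded coefficients. The Harnack inequality and interior estimates give $|\nabla\log v|\le L$ in $\R^n$ for some $L$. Define
\[
D(\ell)=\sup_{|x-y|=\ell}\big(\log v(x)-\log v(y)\big),\qquad \Lambda(\ell)=\frac1\ell\sinh\frac{D(\ell)}{n-2}.
\]
Then $D$ is $L$-Lipschitz and $D(0)=0$. Any two points are joined by a chain of steps of length $\ell$, so $D(\ell)>0$ for $\ell>0$. Thus $\Lambda$ is positive and continuous on $(0,\infty)$, and it is bounded near $0$.

Let $\mathcal H$ be the set of positive $C^2_{\rm loc}$ limits of translates of $v$. Each $u\in\mathcal H$ solves \eqref{gen} and satisfies
\begin{equation}\label{modulus}
\log u(x)-\log u(y)\le D(|x-y|).
\end{equation}

\begin{lemma}\label{attain}
For every $\ell>0$, equality holds in \eqref{modulus} for some $u\in\mathcal H$ and some $x,y$ with $|x-y|=\ell$.
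\end{lemma}

\begin{proof}
Let $(x_j,y_j)$ be a maximizing sequence for $D(\ell)$. Suppose that $v(x_j)\to0$ along a subsequence. The functions $v(x_j+\cdot)/v(x_j)$ are bounded in $C^1_{\rm loc}$. Their Laplacians tend to zero locally uniformly, because $f=o(s+|\xi|)$. Any limit is a positive harmonic function in $\R^n$, hence constant. This gives $D(\ell)=0$, a contradiction.

So $\inf_j v(x_j)>0$. By elliptic estimates, a subsequence of $v(x_j+\cdot)$ converges to the required $u$.
\end{proof}

\begin{lemma}\label{key}
Suppose that a $C^2$ function $\chi$ touches $\Lambda$ locally from above at some $\ell>0$. Define the function $d$ near that point by $\sinh d(r)=r\chi(r)$. Then at $\ell$ we have $|d'|\le\frac L{n-2}$ and
\begin{equation}\label{diffineq}
\ch''+\frac2\ell\ch'\ge(n-1)\,d'\tanh d\cdot\chi'.
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi=(n-2)d$ touches $D$ from above, so $|\psi'(\ell)|\le L$. Take $u,x,y$ from Lemma \ref{attain}, and put $w=\log u$ and $e_1=(x-y)/\ell$. Complete $e_1$ to an orthonormal basis. The function $w(x)-w(y)-\psi(|x-y|)$ has a local maximum, equal to $0$, at this pair. Hence
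\[
\nabla w(x)=\nabla w(y)=\psi'e_1,\qquad e^{-2d}u(x)^{\frac4{n-2}}=e^{2d}u(y)^{\frac4{n-2}},\qquad u(x)>u(y).
\]
By \eqref{logeq} and the monotonicity of $G$,
\[
e^{-2d}\Delta w(x)-e^{2d}\Delta w(y)\ge4\sinh d\cosh d\cdot(\psi')^2.
\]
Next take second derivatives of the two-point function in the directions $(e^{-d}e_1,-e^{d}e_1)$ and $(e^{-d}e_i,e^{d}e_i)$, $2\le i\le n$. Adding the $n$ inequalities, we obtain
\[
e^{-2d}\Delta w(x)-e^{2d}\Delta w(y)\le4\cosh^2d\cdot\psi''+4(n-1)\sinh^2d\cdot\frac{\psi'}\ell.
\]
Combining the two bounds and dividing by $4(n-2)\cosh d$ gives
\[
d''\cosh d\ge(n-2)(d')^2\sinh d-(n-1)\frac{d'}\ell\sinh d\tanh d.
\]
Adding $(d')^2\sinh d$ to both sides, we get
\[
(\sinh d)''\ge(n-1)\,d'\tanh d\,\Big((\sinh d)'-\frac{\sinh d}\ell\Big).
\]
Since $\sinh d(r)=r\chi(r)$, this is \eqref{diffineq}.
\end{proof}

\section{Moving spheres and gradient estimates}\label{s3}

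Testing $-\Delta v\ge v^p$ with the first Dirichlet eigenfunction of a ball, we see that a positive solution of \eqref{eq} in $\overline B_r(z)$ satisfies
\begin{equation}\label{eigen}
\min_{\overline B_r(z)}v\le C(n,p)\,r^{-\frac2{p-1}}.
\end{equation}
We denote the Kelvin transform by
\[
v_{z,\lambda}(y)=\Big(\frac\lambda{|y-z|}\Big)^{n-2}v\Big(z+\frac{\lambda^2(y-z)}{|y-z|^2}\Big).
\]

\begin{lemma}\label{spheres}
Let $\frac n{n-2}<p\le p_S$, $1<q\le\frac{n+2}n$, $c_0>0$ and $R\ge1$. Let $v\in C^2(\overline B_R\setminus\{0\})$ be a positive solution of \eqref{eq} with $v\ge c_0R^{2-n}$ on $\partial B_R$. There is $\lambda_0=\lambda_0(n,p,c_0)\in(0,\frac18]$ such that, with
\[
\delta(x)=\min\{|x|,\ \lambda_0,\ R/2-|x|\},
\]
we have
\begin{equation}\label{est}
|\nabla\log v|\le\frac{n-2}{\delta},\qquad v\le C(n,p)\,\delta^{-\frac2{p-1}}\qquad\text{where }\delta>0.
\end{equation}
Moreover, for $0<|x|\le\lambda_0$ and every unit vector $e\perp x$,
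\begin{equation}\label{tang}
|\partial_e\log v(x)|\le a/\lambda_0.
\end{equation}
\end{lemma}

\begin{proof}
For $0<\lambda<\delta(z)$, call $(z,\lambda)$ \emph{admissible} if $v_{z,\lambda}\le v$ in $\overline B_R\setminus(B_\lambda(z)\cup\{0\})$. Taking the normal derivative of $v-v_{z,\lambda}$, we find for an admissible pair that
\begin{equation}\label{mono}
(x-z)\cdot\nabla v(x)+av(x)\ge0\qquad\text{on }\partial B_\lambda(z).
\end{equation}
We shall prove that all pairs are admissible. Fix a small $\eps>0$ and put $\delta_\eps=\delta-\eps$.

\smallskip\noindent\emph{Step 1: small spheres.} A positive superharmonic function in a punctured ball obeys the minimum principle, so $\inf v>0$. There is $r_1\in(0,\eps/2)$ such that $r^av(z+r\theta)$ increases on $(0,r_1]$ for all $z$ in the compact set $\{\delta\ge\eps\}$ and all unit vectors $\theta$. This gives $v_{z,\lambda}\le v$ for $\lambda\le|y-z|\le r_1$. For $|y-z|\ge r_1$ we have $v_{z,\lambda}\le C_\eps\lambda^{n-2}$. So all sufficiently small $\lambda$ are admissible, uniformly in such $z$.

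Let $\kappa\in(0,1]$ be the largest number such that all pairs with $0<\lambda\le\kappa\delta_\eps(z)$ are admissible. Since $\delta_\eps$ is $1$-Lipschitz, \eqref{mono} applies to every sphere of radius $\kappa\delta_\eps(x)/2$ through $x$. Therefore
\begin{equation}\label{gradk}
|\nabla\log v|\le\frac{n-2}{\kappa\delta_\eps}\qquad\text{where }\delta_\eps>0.
\end{equation}
Suppose that $\kappa<1$. Then some pair $(z,\lambda)$ with $\lambda=\kappa\delta_\eps(z)>0$ is a limit of pairs which are not admissible. Put $W=v-v_{z,\lambda}\ge0$.

\smallskip\noindent\emph{Step 2: the outer boundary.} By \eqref{gradk}, $|\nabla\log v|\le2(n-2)/\lambda$ in $B_{\lambda/2}(z)$. With \eqref{eigen} this gives $v\le C(n,p)\lambda^{-2/(p-1)}$ there. If $y\in\partial B_R$, then $|y-z|\ge R/2$, and the inverse point of $y$ lies in $B_{\lambda/2}(z)$. Hence
\[
v_{z,\lambda}(y)\le C(n,p)\,\lambda_0^{\,n-2-\frac2{p-1}}R^{2-n}.
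\]
The exponent of $\lambda_0$ is positive. We fix $\lambda_0$ so small that the right side is less than $c_0R^{2-n}$. Then $W>0$ on $\partial B_R$.

\smallskip\noindent\emph{Step 3: the Kelvin transform is a subsolution.} Let $t=\lambda/|y-z|\le1$, and let $x$ be the inverse point of $y$. Direct differentiation gives
\begin{align*}
t^{-2n}|\nabla v_{z,\lambda}(y)|^2&=\Big|\nabla v(x)+2av(x)\frac{x-z}{|x-z|^2}\Big|^2\\
&=|\nabla v(x)|^2+\frac{4av(x)}{|x-z|^2}\big((x-z)\cdot\nabla v(x)+av(x)\big).
\end{align*}
The pair $(z,|x-z|)$ is admissible, so the last term is nonnegative by \eqref{mono}. Since $(n-2)p\le n+2$ and $nq\le n+2$, it follows that
\[
-\Delta v_{z,\lambda}(y)=t^{n+2}\big(v^p+M|\nabla v|^q\big)(x)\le\big(v_{z,\lambda}^p+M|\nabla v_{z,\lambda}|^q\big)(y).
\]
Using $W\ge0$ and the convexity of $|\xi|^q$, we get
\[
\Delta W+\mathbf b\cdot\nabla W\le0,\qquad \mathbf b=Mq|\nabla v_{z,\lambda}|^{q-2}\nabla v_{z,\lambda}.
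\]
The field $\mathbf b$ is bounded, including near the origin.

\smallskip\noindent\emph{Step 4: conclusion.} By the strong maximum principle and Hopf's lemma, $W>0$ outside $\overline B_\lambda(z)$, and $W$ has a positive radial derivative on $\partial B_\lambda(z)$. Near the origin, $|y|^{-1/2}$ is a supersolution of the same linear operator. Apply the minimum principle to $W+\eta|y|^{-1/2}$ and let $\eta\to0$. This gives $\liminf_{y\to0}W>0$.

These strict inequalities persist under small changes of $(z,\lambda)$. So all nearby pairs are admissible, a contradiction. Hence $\kappa=1$.

Letting $\eps\to0$ in \eqref{gradk} and using \eqref{eigen}, we obtain \eqref{est}. Finally, let $x,e$ be as in \eqref{tang}, and take $z=x\pm\lambda_0e$. Then $\delta(z)=\lambda_0$, so \eqref{mono} holds at $x$ by continuity. This is \eqref{tang}.
\end{proof}

\section{Proof of Theorem \ref{thF}}\label{s4}

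A bubble is itself a solution of the required kind, so only the converse needs proof. We keep the notation of Section \ref{s2}.

\begin{lemma}\label{const}
The function $\Lambda$ is constant.
\end{lemma}

\begin{proof}
Suppose first that $\Lambda(\ell_1)>\Lambda(\ell_2)$ for some $0<\ell_1<\ell_2$. By Lemma \ref{key}, every upper test function satisfies $\chi''+\frac2\ell\chi'\ge-2L|\chi'|$ at the point of contact. Let
\[
h(\ell)=\int_\ell^{\ell_2}r^{-2}e^{3Lr}\,dr,\qquad\text{so that}\qquad h''+\frac2\ell h'=-3L|h'|.
\]
As $\ell\to0$, $\Lambda$ stays bounded and $h\to\infty$. So for small $\eps>0$, the maximum of $\Lambda-\eps h$ over $(0,\ell_2]$ is attained at an interior point. The test function $\chi=\eps h+\text{const}$ gives a contradiction. Thus $\Lambda$ is nondecreasing.

Suppose now that $\Lambda(\ell_1)<\Lambda(\ell_2)$ for some $0<\ell_1<\ell_2$. Let $\chi$ be an upper test function at a point $\ell>\ell_1$, with $\chi'>0$. At that point $\sinh d\ge\ell\Lambda(\ell_1)$ and $d'\coth d=1/\ell+\chi'/\chi>0$. As $n\ge3$, \eqref{diffineq} yields
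\begin{equation}\label{far}
\begin{aligned}
\chi''-\frac{2(\chi')^2}\chi&\ge\big((n-1)\tanh d-2\coth d\big)d'\chi'\\
&\ge-\frac{2d'\chi'}{\sinh d\cosh d}\ge-\frac{C_1}{\ell^2}\chi',
\end{aligned}
\end{equation}
where $C_1=2L\Lambda(\ell_1)^{-2}$. Choose $h$ with $h'=e^{2C_1/\ell}$. For small $\eps>0$, the function $1/\Lambda+\eps h$ attains its minimum $c$ over $[\ell_1,\infty)$ at an interior point. There $\chi=1/(c-\eps h)$ is an upper test function with $\chi'>0$, and
\[
\chi''-\frac{2(\chi')^2}\chi=\frac{h''}{h'}\chi'=-\frac{2C_1}{\ell^2}\chi'.
\]
This contradicts \eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thF}]
By Lemma \ref{const}, $D(\ell)=(n-2)\arcsinh\frac\ell{2\lambda}$ for some $\lambda>0$. Take $u\in\mathcal H$ from Lemma \ref{attain} with $\ell=1$, and put $w=\log u$. We show that $u$ is a bubble.

For $z\in\R^n$ and $0<|\zeta|<\lambda$, let
\[
x=z+\zeta,\qquad y=z+\frac{\lambda^2\zeta}{|\zeta|^2}.
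\]
Every pair of distinct points arises in this way, and $D(|x-y|)=(n-2)\log(\lambda/|\zeta|)$. So \eqref{modulus} says that
\[
Q(\zeta,z):=\Big(\frac\lambda{|\zeta|}\Big)^{n-2}\frac{u(y)}{u(x)}=\frac{u_{z,\lambda}(x)}{u(x)}\ge1,
\]
with equality at some $(\zeta_0,z_0)$. We have $-\Delta u_{z,\lambda}(x)=u_{z,\lambda}(x)^{p_S}G(u(y),\nabla w(y))$, and therefore
\[
\Delta_\zeta Q+2\nabla w(x)\cdot\nabla_\zeta Q=u(x)^{\frac4{n-2}}\Big[Q\,G(u(x),\nabla w(x))-Q^{p_S}G(u(y),\nabla w(y))\Big].
\]
Near any point where $Q=1$ we have $u(y)<u(x)$, so $G(u(y),\cdot)\ge G(u(x),\cdot)$. Moreover $\nabla_zQ=Q(\nabla w(y)-\nabla w(x))$, and $G$ is locally Lipschitz. Thus near such a point $\varphi=Q-1$ satisfies
\begin{equation}\label{degen}
\varphi\ge0,\qquad \Delta_\zeta\varphi\le C\big(\varphi+|\nabla_{\zeta,z}\varphi|\big).
\end{equation}
The next statement is a case of Nirenberg's strong maximum principle \cite{N}.

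\begin{claim}\label{cl1}
If a $C^2$ function $\varphi$ satisfies \eqref{degen} near $(\zeta_0,z_0)$ and vanishes at that point, then $\varphi(\cdot,z_0)=0$ near $\zeta_0$.
\end{claim}

The punctured ball is connected, so $Q(\cdot,z_0)\equiv1$. Hence equality holds in \eqref{modulus} for all pairs of inverse points with respect to $\partial B_\lambda(z_0)$. The first order conditions at these pairs are
\[
\nabla w(x)=\nabla w(y)=-D'(|x-y|)\frac\zeta{|\zeta|}=-\frac{n-2}{|\zeta|+\lambda^2/|\zeta|}\,\frac\zeta{|\zeta|}.
\]
This means that $\nabla w(x)=-(n-2)(x-z_0)/(\lambda^2+|x-z_0|^2)$ both inside and outside the sphere. So $u$ is a bubble.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{s5}

\begin{proof}[Proof of nonexistence]
A nontrivial nonnegative solution is superharmonic, hence positive. If $p\le\frac n{n-2}$, there is no positive solution even in an exterior domain \cite[Proposition 2.1]{BGV3}. So let $p>\frac n{n-2}$. We check that $v+|\nabla v|$ is bounded.
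\begin{itemize}
\item If $q>\frac{2p}{p+1}$, then $\nabla v$ is bounded by Theorem \ref{thA}. Then $v$ is bounded by \eqref{eigen}.
\item If $q\le\frac{2p}{p+1}$, then $q\le\frac{n+2}n$. By superharmonicity, $v\ge c_0|x|^{2-n}$ for $|x|\ge1$ and some $c_0>0$. We apply Lemma \ref{spheres} and let $R\to\infty$ in \eqref{est}.
\end{itemize}
The function $f=s^p+M|\xi|^q$ satisfies the hypotheses of Theorem \ref{thF}, and $v$ is not constant. So some bubble $u$ solves \eqref{eq}. As $u^{-p_S}\Delta u$ is constant for a bubble, so is
\[
u^{p-p_S}+Mu^{-p_S}|\nabla u|^q.
\]
But this function has a strict minimum at the center of the bubble, a contradiction.
\end{proof}

The following integral is used both for the existence statement and in Section \ref{s7}. Let $X_0(t)=c_n(\cosh t)^{-a}$ be the even positive homoclinic solution of \eqref{fowler}. Put
\begin{equation}\label{EJ}
\begin{gathered}
\nu=a+2-(a+1)q,\qquad E=\frac12(X')^2-\frac{a^2}2X^2+\frac{X^{p_S+1}}{p_S+1},\\
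J=-\int_{\R}e^{\nu t}|aX_0-X_0'|^qX_0'\,dt.
\end{gathered}
\end{equation}
We have $X_0'=-aX_0\tanh t$, $aX_0-X_0'=aX_0e^t/\cosh t$ and $\nu+q=a(p_S-q)$. Therefore
\[
J=2a^{q+1}\int_0^\infty\sinh\big(a(p_S-q)t\big)\,\frac{X_0^{q+1}\tanh t}{\cosh^qt}\,dt.
\]
For $q>1$ this integral converges, and $J$ has the sign of $p_S-q$.

\begin{proof}[Proof of existence]
Let $p=p_S<q$. Then $\nu<0$ and $J<0$. Since $q\ne\frac{2p}{p+1}$, scaling changes $M$ into any other positive number. So we may take $M$ small.

Let $v$ be the radial solution with the same value at the origin as the bubble $r^{-a}X_0(\log r)$. While $v$ is positive, $X(t)=e^{at}v(e^t)$ satisfies
\[
X''-a^2X+X^{p_S}+Me^{\nu t}|aX-X'|^q=0,\qquad E'=-Me^{\nu t}|aX-X'|^qX',
\]
and $E(-\infty)=0$. On the bounded set $\{X\ge0,\ E\le0\}$ we have $|E'|\le C_2Me^{\nu t}$, with $C_2=C_2(n,q)$.

Fix $T$ so large that $C_2e^{\nu T}/|\nu|<|J|/4$, and that the part of the integral in \eqref{EJ} over $(T,\infty)$ is less than $|J|/4$ in absolute value. As $M\to0$, $v$ tends to the bubble in $C^1([0,e^T])$. Hence for small $M$ we have $v>0$ on $[0,e^T]$ and $E(T)\le MJ/2$. A continuity argument then gives $E\le MJ/4<0$ for all $t\ge T$. Since $E\ge0$ at a zero of $X$, the solution is global and positive.
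\end{proof}

\section{Proof of Theorem \ref{thHJ}}\label{s6}

In this section
\[
\beta=\frac{2-q}{q-1}>0,\qquad \mu=\beta+1=\frac1{q-1},\qquad k=n-2-\beta>0.
\]
We work on the cylinder $\R\times S^{n-1}$. The operators $\nabla$, $\dv$ and $\Delta$ act on the sphere, $\Delta$ is the rough Laplacian on vector fields, and $\bar\nabla=(\partial_t,\nabla)$. Put
\[
U(t,\theta)=e^{\beta t}v(e^t\theta),\qquad A=\beta U-U_t,\qquad B=-\nabla U,\qquad \rho^2=A^2+|B|^2.
\]
Thus $(A,B)$ is the Euclidean gradient of $v$ multiplied by $-|x|^\mu$, and $\rho$ is bounded by \eqref{lions}. Equation \eqref{HJ} and the definitions give
\begin{equation}\label{first}
A_t+kA+\dv B=\rho^q,\qquad B_t=\beta B+\nabla A.
\end{equation}

The solution is smooth where $\rho>0$. There we write
\[
A=\rho c,\qquad |B|=\rho s,\qquad c=\cos\vartheta,\qquad s=\sin\vartheta,\qquad \vartheta\in[0,\pi],
\]
and we set
\begin{gather*}
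K=\rho^{q-1},\qquad V=\beta k-q\beta Kc,\\
\mathcal L=\partial_t^2+\Delta+(k-\beta)\partial_t-q\rho^{q-2}(A\partial_t+\nabla_B).
\end{gather*}
We apply $\partial_t-\beta$ and $\nabla$ to the first equation of \eqref{first}. We use the second equation, the symmetry of $\nabla B$, and the Ricci identity $\nabla\dv B=\Delta B-(n-2)B$. The result is
\begin{equation}\label{second}
\mathcal LA=VA+(2-q)K\rho,\qquad \mathcal LB=(V+n-2)B.
\end{equation}

For $0<\vartheta<\pi$, define $\sigma(\vartheta)>0$ and $T(\vartheta)$ by
\[
\frac\sigma\mu-\frac1\sigma=\cot\vartheta,\qquad T=\frac{\sigma^2}\mu,
\]
and let $\sigma(\pi)=T(\pi)=0$. Our auxiliary function is
\begin{equation}\label{Phi}
\Phi=\rho\,h(\vartheta),\qquad h(\vartheta)=\exp\Big(-\int_\vartheta^\pi\sigma\Big),\qquad h(0)=0.
\end{equation}

\begin{claim}\label{cl2}
As a function of $(A,B)\in\R\times\R^{n-1}$, $\Phi$ is continuous and vanishes exactly on the ray $\{A\ge0,\ B=0\}$. Off this ray it is smooth and has a nonnegative Hessian. For $0<\vartheta<\pi$, the Hessian has eigenvalue $0$ in the direction $\partial_\rho$, eigenvalue $(1+\sigma^2)b\,\Phi/\rho^2$ in the direction $\partial_\vartheta$, and eigenvalue $T\Phi/\rho^2$ in the remaining $n-2$ directions. Here
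\[
b=\frac{T(\beta T+3)}{(T+1)(\mu T+1)}.
\]
\end{claim}

\begin{proof}[Proof of Theorem \ref{thHJ}]
It suffices to show that $\Phi\equiv0$ on the cylinder, since then $B\equiv0$. Suppose that $\sup\Phi>0$. Equation \eqref{HJ} is invariant under $v\mapsto r^\beta v(r\,\cdot)+\text{const}$, and this map translates $\Phi$ in $t$. By \eqref{lions} and elliptic estimates we may pass to a limit of such solutions. So we may assume that the supremum is attained. We compute at a maximum point, where $\bar\nabla\Phi=0$ and $\mathcal L\Phi\le0$.

We have $\Phi_A=h(c-\sigma s)$ and $\Phi_{|B|}=h(s+\sigma c)=hTs$. Put
\[
m=c+\frac{\sigma s}\mu,\qquad\text{so that}\qquad m=\frac{(2T-1)s}\sigma\quad\text{for }0<\vartheta<\pi.
\]
By \eqref{second}, the chain rule and $2-q=\beta/\mu$,
\begin{equation}\label{LPhi}
\begin{aligned}
\frac{\mathcal L\Phi}\Phi&=V+(2-q)K(c-\sigma s)+(n-2)Ts^2+\mathcal Q\\
&=\beta k-\beta Km+(n-2)Ts^2+\mathcal Q,
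\end{aligned}
\end{equation}
where $\mathcal Q\ge0$ is the contribution of the Hessian of $\Phi$. If $T\le\frac12$, then $m\le0$ and \eqref{LPhi} is positive, a contradiction. Hence $T>\frac12$, and in particular $B\ne0$.

Take an orthonormal frame $e_1=B/|B|,e_2,\dots,e_{n-1}$ of the sphere at the point. By Claim \ref{cl2},
\[
\mathcal Q=(1+\sigma^2)b\,|\bar\nabla\vartheta|^2+\frac T{\rho^2}\sum_{i=2}^{n-1}|\langle\bar\nabla B,e_i\rangle|^2.
\]
Define $y$ and $\gamma$ by
\[
\rho y=A_t+\partial_1|B|,\qquad (n-2)\rho\gamma=\sum_{i=2}^{n-1}\langle\nabla_{e_i}B,e_i\rangle.
\]
The first equation of \eqref{first} becomes
\begin{equation}\label{trace}
K=kc+y+(n-2)\gamma.
\end{equation}
From $\bar\nabla\Phi=0$ we get $\bar\nabla\rho=-\sigma\rho\bar\nabla\vartheta$, and so
\[
\bar\nabla A=-\rho(s+\sigma c)\bar\nabla\vartheta,\qquad \bar\nabla|B|=\rho(c-\sigma s)\bar\nabla\vartheta.
\]
The $e_1$ component of the second equation of \eqref{first} and the definition of $y$ now read
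\[
(c-\sigma s)\vartheta_t+(s+\sigma c)\vartheta_1=\beta s,\qquad -(s+\sigma c)\vartheta_t+(c-\sigma s)\vartheta_1=y.
\]
Squaring and adding gives $(1+\sigma^2)|\bar\nabla\vartheta|^2\ge\beta^2s^2+y^2$. With the Cauchy--Schwarz inequality,
\[
\mathcal Q\ge b(\beta^2s^2+y^2)+(n-2)T\gamma^2.
\]
We insert this and \eqref{trace} into \eqref{LPhi}, and minimize over $\gamma$ and $y$:
\begin{equation}\label{I}
\frac{\mathcal L\Phi}\Phi\ge I:=\beta k(1-cm)+(n-2)\Big(Ts^2-\frac{\beta^2m^2}{4T}\Big)+\beta^2\Big(bs^2-\frac{m^2}{4b}\Big).
\end{equation}

\begin{claim}\label{cl3}
If $T>\frac12$, then $I>0$.
\end{claim}

This contradicts $\mathcal L\Phi\le0$ and proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{s7}

We assume the hypotheses of Theorem \ref{main2}. Now $\beta$ is given by \eqref{beta}, $k=n-2-\beta>0$, and $\nabla,\Delta$ are Euclidean again. Note that
\begin{equation}\label{expo}
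\beta(p-1)\le2,\qquad \beta(q-1)\le2-q.
\end{equation}
The first is an equality exactly when $N_0=1$, and the second exactly when $M_0=M$.

\begin{lemma}\label{blow}
Near the origin,
\begin{equation}\label{bounds}
v\le C|x|^{-\beta},\qquad |\nabla v|\le Cv/|x|.
\end{equation}
If $r_j\to0$, a subsequence of $r_j^\beta v(r_j\,\cdot)$ converges in $C^2_{\rm loc}(\R^n\setminus\{0\})$ to a nonnegative solution $u$ of
\begin{equation}\label{limit}
\Delta u+N_0u^p+M_0|\nabla u|^q=0.
\end{equation}
Every such limit is radial and satisfies \eqref{bounds} in all of $\R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
If $q\le\frac{2p}{p+1}$, then $\frac n{n-2}<p\le p_S$ and $q\le\frac{n+2}n$. So Lemma \ref{spheres} with $R=1$ gives \eqref{bounds}.

If $q>\frac{2p}{p+1}$, Theorem \ref{thA} gives $|\nabla v|\le C|x|^{-\beta-1}$, and hence $v\le C|x|^{-\beta}$. By \eqref{expo}, $|\Delta v|\le C(|x|^{-2}v+|x|^{-1}|\nabla v|)$. The Harnack inequality and interior estimates on $B_{|x|/2}(x)$ give \eqref{bounds}.

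Convergence follows from \eqref{expo}, \eqref{bounds} and elliptic estimates. The limit is radial by \eqref{tang} in the first case, and by Theorem \ref{thHJ} in the second.
\end{proof}

\begin{lemma}\label{remove}
There is $\eps_0>0$ with the following property. Let $u$ be a positive solution of \eqref{eq} or \eqref{limit} in $\{0<|x|\le r_0\}$, where $r_0\le1$. If $u\le\eps_0|x|^{-\beta}$ and $|\nabla u|\le Cu/|x|$, then $u$ extends to a $C^2$ solution across the origin.
\end{lemma}

\begin{proof}
Fix $0<\gamma_1<\beta<\gamma_2<n-2$ with $p\gamma_1<2$ and $q(1+\gamma_1)<2$. Let $r=|x|$ and $\phi=r^{-\gamma_1}+\eta r^{-\gamma_2}$, where $\eta>0$. Then $-\Delta\phi\ge c_1\phi/r^2$ and $|\nabla\phi|\le\gamma_2\phi/r$, with $c_1>0$ independent of $\eta$.

The ratio $u/\phi$ tends to zero at the origin. At an interior maximum of this ratio we would have $|\nabla u|\le\gamma_2u/r$ and, by \eqref{expo},
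\[
c_1\le-\frac{r^2\Delta u}u\le\eps_0^{p-1}+M\gamma_2^q\eps_0^{q-1}.
\]
This is false for small $\eps_0$. So the maximum is attained on $r=r_0$. Letting $\eta\to0$ gives $u\le Cr^{-\gamma_1}$, and so $|\nabla u|\le Cr^{-1-\gamma_1}$.

Hence the equation holds in distributions across the origin, with $\Delta u\in L^s$ for some $s>n/2$. Then $\nabla u\in L^{s_1}_{\rm loc}$ for some $s_1>n$. Since $q<2$, the usual bootstrap gives $u\in C^2$.
\end{proof}

Put $\omega(r)=r^\beta\max_{|x|=r}v$. Since the singularity of $v$ is not removable, Lemma \ref{remove} gives
\begin{equation}\label{limsup}
\limsup_{r\to0}\omega(r)\ge\eps_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2} (ii)]
We first show that $\liminf_{r\to0}\omega(r)>0$. Otherwise, by \eqref{limsup}, there are $s_j<r_j\to0$ such that
\[
\omega(s_j)\to0,\qquad \omega(r_j)=\eps_0/2,\qquad \omega\le\eps_0/2\ \text{ on }[s_j,r_j].
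\]
The second bound in \eqref{bounds} forces $s_j/r_j\to0$. So a limit $u$ along $r_j$ is positive and satisfies $u\le\eps_0|x|^{-\beta}$ for $0<|x|\le1$. By Lemma \ref{remove}, $u$ is a positive solution of \eqref{limit} in $\R^n$. It tends to zero at infinity. No such solution exists:
\begin{itemize}
\item if $(N_0,M_0)=(1,M)$, by Theorem \ref{main1};
\item if $(N_0,M_0)=(1,0)$, by \cite{GS}, since then $p<p_S$;
\item if $(N_0,M_0)=(0,M)$, by \eqref{lions}.
\end{itemize}

Now let $u$ be any limit from Lemma \ref{blow}. Put $t=\log r$, $X=r^\beta u$ and $Y=-r^{\beta+1}u_r$. For all $t\in\R$ we have $0<c\le X\le C$, $|Y|\le C$ and
\begin{equation}\label{ODE}
X'=\beta X-Y,\qquad Y'=-kY+N_0X^p+M_0|Y|^q.
\end{equation}
Since $Y$ is bounded,
\[
Y(t)=\int_{-\infty}^te^{-k(t-\tau)}\big(N_0X^p+M_0|Y|^q\big)(\tau)\,d\tau\ge N_0c^p/k.
\]
The only equilibrium in the open first quadrant is $(X_*,\beta X_*)$.

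Suppose that $N_0=0$. Then $Y$ is a bounded nonnegative solution of a scalar equation. Either $Y\equiv\beta X_*$, or $Y\to0$ as $t\to+\infty$. In the second case $X$ would be unbounded. So $Y\equiv\beta X_*$, and the boundedness of $X$ gives $X\equiv X_*$.

Suppose that $N_0=1$. Then the orbit stays in a compact subset of the open quadrant. There the vector field of \eqref{ODE} has divergence
\[
\frac4{p-1}-(n-2)+qM_0Y^{q-1}.
\]
This is positive, because $p\le p_S$ and we are not in case (i). By Green's formula, the quadrant contains no periodic orbit and no homoclinic orbit. By the Poincar\'e--Bendixson theorem, both limit sets of our orbit reduce to the equilibrium. As the orbit is not homoclinic, it is the equilibrium.

So every limit equals $X_*|x|^{-\beta}$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (i)]
Here $\beta=a$, and the number $\nu$ in \eqref{EJ} lies in $(0,1)$. Let $U(t,\theta)=e^{at}v(e^t\theta)$. Denote spherical means by a bar, and put $X=\overline U$. As $t\to-\infty$, \eqref{bounds} and \eqref{tang} give
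\[
U\le C,\qquad |U_t|\le CU,\qquad |\nabla_\theta U|\le Ce^tU,\qquad U=(1+O(e^t))X.
\]
Averaging the equation, we obtain
\begin{gather*}
X''-a^2X+X^{p_S}=-\mathcal R,\\
\mathcal R=\overline{U^{p_S}}-X^{p_S}+Me^{\nu t}\,\overline{\big((aU-U_t)^2+|\nabla_\theta U|^2\big)^{q/2}}.
\end{gather*}
By Jensen's inequality and the bounds above, $0\le\mathcal R\le Ce^{\nu t}X$. The energy in \eqref{EJ} satisfies $E'=-\mathcal RX'$, so $E=E_0+O(e^{\nu t})$ for some constant $E_0$. Every limit of translates $X(t_j+\cdot)$ with $t_j\to-\infty$ is a nonnegative solution of \eqref{fowler} on $\R$ with energy $E_0$. Hence $E_0\le0$.

Suppose that $E_0=0$. Then each such limit is $0$ or a translate of $X_0$, and by \eqref{limsup} a translate of $X_0$ does occur. Thus $\liminf X=0$ and $\limsup X=X_0(0)$ as $t\to-\infty$. At a sufficiently negative critical point, $X$ is either close to $0$, with $X''>0$, or close to $X_0(0)$, with $X''<0$. So these critical points form an alternating sequence of minima $s_j$ and maxima $t_j$, with $s_{j+1}<t_j<s_j$. Moreover
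\[
U(t_j+\cdot,\cdot)\to X_0\ \text{ in }C^1_{\rm loc},\qquad s_j-t_j\to\infty,\qquad t_j-s_{j+1}\to\infty.
\]
We write
\[
e^{-\nu t_j}\big(E(s_j)-E(s_{j+1})\big)=\int_{s_{j+1}-t_j}^{s_j-t_j}-e^{-\nu t_j}(\mathcal RX')(t_j+t)\,dt.
\]
Because $\nu<1$, the integrand converges pointwise to $-Me^{\nu t}|aX_0-X_0'|^qX_0'$. For $t<0$ it is bounded in absolute value by $Ce^{\nu t}$, and for $t>0$ it is nonnegative. By dominated convergence and Fatou's lemma, the lower limit of the integral is at least $MJ$. This is positive, since $q<p_S$. Therefore $E(s_{j+1})<E(s_j)<0$ for all large $j$, which contradicts $E_0=0$.

So $E_0<0$. The set $\{E=E_0,\ X>0\}$ in the phase plane of \eqref{fowler} is either the positive equilibrium or a single periodic orbit, and $(X,X')$ converges to it. In the first case we are done.

In the second case, choose smooth coordinates $(E,\alpha)$ near the orbit, with $\alpha\in\R/\mathbb Z$, in which \eqref{fowler} reads $E'=0$, $\alpha'=g(E)$. Along our solution $\alpha'=g(E_0)+O(e^{\nu t})$. So $\alpha-g(E_0)t$ converges as $t\to-\infty$. Hence $X-X_F\to0$ for one periodic solution $X_F$, and (i) follows.
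\end{proof}

\appendix
\section{Proof of claims in Sections \ref{s4} and \ref{s6}}

\begin{proof}[Proof of Claim \ref{cl1}]
Suppose that $\varphi(\zeta_1,z_0)>0$ for some $\zeta_1$ very close to $\zeta_0$. Let $\zeta_2$ be a zero of $\varphi(\cdot,z_0)$ nearest to $\zeta_1$, and let $r=|\zeta_2-\zeta_1|$. Put
\[
P=|\zeta-\zeta_1|^2+\Gamma|z-z_0|^2,\qquad g=e^{-\alpha P}-e^{-\alpha r^2}.
\]
Choose $\Gamma$ so large that \eqref{degen} holds on the ellipsoid $\{P\le r^2\}$, and that $\varphi>0$ on the part of it where $|\zeta-\zeta_1|\le r/2$. Then choose $\alpha$ so large that $\Delta_\zeta g>C(g+|\nabla_{\zeta,z}g|)$ on the remaining part.

For small $\eps>0$, the function $\varphi-\eps g$ is nonnegative on the first part and on the boundary of the ellipsoid. By \eqref{degen}, it has no negative minimum in the remaining part. So $\varphi\ge\eps g$ on the ellipsoid, and hence $\nabla\varphi(\zeta_2,z_0)\ne0$. This is impossible at a minimum of $\varphi$.
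\end{proof}

\begin{proof}[Proof of Claim \ref{cl2}]
Solving the equation for $\sigma$ gives
\[
\frac\sigma s=\frac2{\sqrt{c^2+4(1-c^2)/\mu}-c}.
\]
This is a smooth function of $c\in[-1,1)$, and it equals $-\frac{d}{dc}\log h$. So $h$ is a smooth positive function of $c\in[-1,1)$. Since $\sigma\sim\mu/\vartheta$ as $\vartheta\to0$, we have $h(\vartheta)\to0$. This proves the statements on continuity, zeros and smoothness.

For $0<\vartheta<\pi$, the Hessian of $\rho h(\vartheta)$ has the eigenvalues $0$, $(h+h'')/\rho$ and $(h+h'\cot\vartheta)/\rho$ in the stated directions. We have
\[
h+h'\cot\vartheta=hT,\qquad h+h''=h(1+\sigma^2+\sigma').
\]
Differentiating the definition of $\sigma$, and using $\cot^2\vartheta=(T-1)^2/(\mu T)$, we get
\[
\sigma'=-\frac{\mu T+(T-1)^2}{T+1},\qquad 1+\sigma^2+\sigma'=\frac{T(\beta T+3)}{T+1}=(1+\sigma^2)b.
\]
So the Hessian is nonnegative for $0<\vartheta<\pi$. By continuity it is nonnegative at $\vartheta=\pi$ too.
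\end{proof}

\begin{proof}[Proof of Claim \ref{cl3}]
Let $\tau=\big(1-\frac1{2T}\big)^2\in(0,1)$. From $c=(T-1)s/\sigma$ and $\sigma^2=\mu T$ we get
\[
m^2=\frac{4T\tau}\mu s^2,\qquad 1-cm=\Big(1-\frac{T-1}\mu\Big)s^2.
\]
Substituting these and $n-2=k+\beta$ into \eqref{I}, we obtain
\[
\frac I{s^2}=\frac k\mu\Big(T+2\beta+\beta^2(1-\tau)\Big)+\beta(T+\beta b)\Big(1-\frac{\beta\tau}{\mu b}\Big).
\]
The first term is positive. For the second, note that $(2T-1)^2(T+1)=4T^3-3T+1<4T^3$. Hence $\tau<\frac T{T+1}$, and
\[
b=\frac T{T+1}\cdot\frac{\beta T+3}{\mu T+1}>\frac T{T+1}\cdot\frac\beta\mu>\frac{\beta\tau}\mu.
\]
So the second term is positive as well.
\end{proof}

\end{document}
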